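\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\oc}{\overline{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\Sigma_s}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathrm P}
\newcommand{\hh}{\mathrm h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Equilibrium States for Rational Semigroups]
{A Short Proof of the Theorem of Sumi and Urba\'nski on Equilibrium States
for Rational Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

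\begin{abstract}
Sumi and Urba\'nski proved that, for the skew product of an E-semigroup of
rational maps with $s$ generators, a H\"older potential $\psi$ whose pointwise
pressure exceeds $\sup\psi+\log s$ has exactly one equilibrium state and
exactly one conformal measure. We give a short, self-contained proof, based on
two area estimates. One compares the preimages of two points, and the other
bounds the topological pressure. Koebe distortion, selection of inverse
branches, Lyapunov exponents and generating partitions are not needed.
\end{abstract}

\maketitle

\section{\bf Introduction}

A \emph{rational semigroup} is a set $G$ of non-constant rational maps of the
Riemann sphere $\oc$ which is closed under composition. Its Fatou set $F(G)$ is
the largest open set on which $G$ is normal, and its Julia set is
$J(G)=\oc\setminus F(G)$.

The subject goes back to Hinkkanen and Martin \cite{HM} and to Zhou and Ren
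\cite{ZR}. When $G$ is finitely generated, ergodic theory enters through a skew
product over the full shift. Sumi studied its measure of maximal entropy in
\cite{S1}, and its equilibrium states in the expanding case in \cite{S2}. For
one rational map, equilibrium states of H\"older potentials were treated without
any expansion by Denker and Urba\'nski \cite{DU1} and by Przytycki \cite{P}.
Sumi and Urba\'nski \cite{SU} extended this theory to semigroups. The purpose of
this paper is to give a simpler proof of their theorem.

We give $\oc$ the chordal metric $d$ of diameter $1$. Lengths, derivatives and
the area $A$ refer to the element $|dz|/(1+|z|^2)$, so that $A(\oc)=\pi$.
Let $G=\langle f_1,\dots,f_s\rangle$. The space $\Sg=\{1,\dots,s\}^{\mathbb N}$
carries the shift $\sigma$ and the metric
$d(\om,\tau)=2^{-\min\{i:\,\om_i\ne\tau_i\}}$; replacing $2$ by another base
does not change the class of H\"older functions. On $X=\Sg\times\oc$, with the
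maximum metric, consider the skew product
\[
f(\om,z)=(\sigma\om,f_{\om_1}(z)).
\]
For a word $\om$ of length $|\om|=k$, let $[\om]$ be its cylinder and put
$f_\om=f_{\om_k}\circ\dots\circ f_{\om_1}$. For $\om\in\Sg$, let $\om|_k$ be its
initial word of length $k$. If $x=(\om,z)$, then $(f^k)'(x)$ and $\deg_xf^k$
denote the derivative and the local degree of $f_{\om|_k}$ at $z$. We put
$\Crit(f)=\{x:\deg_xf\ge2\}$. Unless stated otherwise, \emph{preimages are
counted with multiplicity}. Thus each point has $N=\sum_j\deg f_j$ preimages
under $f$, and they vary continuously with the point.

Let $J_\om$ be the set of points near which $(f_{\om|_n})_{n\ge1}$ is not
normal, and let $J=J(f)$ be the closure in $X$ of
$\bigcup_{\om\in\Sg}\{\om\}\times J_\om$. Since
$J_\om=f_{\om_1}^{-1}(J_{\sigma\om})$ and $f$ is continuous, open and onto, we
have $f^{-1}(J)=J=f(J)$. As in \cite{SU}, $G$ is called an \emph{E-semigroup}
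if the following hold.
\begin{itemize}
\item[(E1)] Some element of $G$ has degree at least $2$, and $J(G)\subset F(H)$,
where $H$ consists of the inverses of the M\"obius maps in $G$ (with
$F(\emptyset)=\oc$).
\item[(E2)] The set $\Crit(f)\cap J$ is finite.
\item[(E3)] If $x\in J$ and $f^n(x)=x$ with $n\ge1$, then $(f^n)'(x)\ne0$.
\end{itemize}

Let $C(J)$ be the space of real continuous functions on $J$, with the supremum
norm. For $\phi\in C(J)$ put $S_n\phi=\sum_{k<n}\phi\circ f^k$. The
Perron-Frobenius operator on $C(J)$, its spectral radius, and the pointwise
pressure are
\begin{gather*}
\LL_\phi g(x)=\sum_{y\in f^{-1}(x)}e^{\phi(y)}g(y),\qquad
\lambda(\phi)=\lim_{n\to\infty}\|\LL_\phi^n\one\|^{1/n},\\
\PP^p(\phi)=\sup_{x\in J}\limsup_{n\to\infty}\frac1n\log\LL_\phi^n\one(x).
\end{gather*}
Let $\PP(\phi)$ be the topological pressure of $\phi$ for $f|_J$, defined by
separated sets. The Variational Principle \cite[Theorem 9.10]{W} states that
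$\PP(\phi)$ is the supremum of $\hh_\nu(f)+\int\phi\,d\nu$ over the invariant
Borel probability measures $\nu$ on $J$. An \emph{equilibrium state} is a measure
attaining it. Following \cite{DU2}, a Borel probability measure $m$ on $J$ is
\emph{$\exp(\PP(\phi)-\phi)$-conformal} if
$m(f(B))=\int_Be^{\PP(\phi)-\phi}\,dm$ for each Borel set $B\subset J$ on which
$f$ is injective.

\begin{thm}[Sumi and Urba\'nski {\cite[Theorem 1.1]{SU}}]\label{main}
Let $G=\langle f_1,\dots,f_s\rangle$ be an E-semigroup, and let $\psi:J\to\R$ be
a H\"older continuous function with $\PP^p(\psi)>\sup\psi+\log s$.
\begin{enumerate}
\item The map $f|_J$ has exactly one equilibrium state for $\psi$ and exactly
one $\exp(\PP(\psi)-\psi)$-conformal measure.
\item We have $\PP(\psi)=\PP^p(\psi)$, and
$\frac1n\log\LL_\psi^n\one(x)\to\PP(\psi)$ for every $x\in J$.
\end{enumerate}
\end{thm}

\begin{rem}
The proof gives slightly more. It uses (E1)--(E3) only to know that some
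generator has degree at least $2$ and that the local degrees of the iterates
are bounded on $J$. So the condition $J(G)\subset F(H)$ can be dropped.
Moreover, the equilibrium state has a continuous positive density with respect
to the conformal measure, and the convergence in (2) is uniform.
\end{rem}

The proof in \cite{SU} selects good inverse branches recursively and controls
them by Koebe's theorem and a normality result from \cite{S1}. It takes the
conformal measure from \cite{DU2}. It then uses an entropy formula from
\cite{S1}, for measures of positive relative entropy, and reaches uniqueness
through absolute continuity. Among later works, Simmons \cite{Si} adapts the
method of \cite{DU1} to random iteration. Bianchi and Dinh \cite{BD} replace
inverse branches by pluripotential theory, for one endomorphism and potentials
of small oscillation. Huneycutt and Thompson \cite{HT} use specification for
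parabolic rational maps. These papers do not cover Theorem~\ref{main}, and we
know of no proof of it other than that in \cite{SU}.

Our proof has two steps. In the first, we join two points by one well-chosen arc
and pair their preimages by lifting it. At level $k$, at most about $s^k$ pairs
fail to be exponentially close (Sections~\ref{s2} and \ref{s3}). This gives a
positive eigenfunction and the conformal measure (Section~\ref{s4}). In the
second step, an area count shows that
\[
\PP(\phi)\le\log\max\{\lambda(\phi),se^{\sup\phi}\}
\quad\text{for every }\phi\in C(J).
\]
Applied to $\psi$, this identifies the pressure. Applied to small perturbations
of $\psi$, it gives uniqueness in a few lines (Section~\ref{s5}).

The ingredients have the following origins. Counting large preimages by area is
due to Lyubich \cite{Ly} and to Freire, Lopes and Ma\~n\'e \cite{FLM}.
Length--area estimates for lifted curves are familiar from geometric coding
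trees; see \cite{PS}. Lemma~\ref{diam} is a weak and elementary form of an
estimate in \cite{DPU}. The use of equicontinuity follows \cite{Ly,DU1,P}, and
obtaining an eigenfunction from the resolvent is a classical device for positive
operators \cite{K}. The pressure bound is a weighted version of Gromov's
argument for entropy \cite{G}. The last step identifies equilibrium states with
stationary measures, as Ledrappier \cite{Le} did for shifts, by the usual tangent
functional argument \cite[\S9.5]{W}.

We use no result of \cite{SU,S1,DU1,DU2}. Besides textbook facts, we quote only
Lelong's lower bound for the area of an analytic curve, stated in
Section~\ref{s5}. From now on, $G$ and $\psi$ are as in Theorem~\ref{main}.

\section{Local Degrees and Diameters}\label{s2}

A forward orbit in $J$ meets each critical point at most once, since otherwise
that point would be periodic, contrary to (E3). Local degrees multiply along
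orbits, so by (E2) there is $D\ge2$ such that
\begin{equation}\label{D}
\deg_xf^n\le D\qquad(x\in J,\ n\ge1).
\end{equation}
We need two consequences of this bound.

\begin{lem}\label{dense}
For each $x\in J$, the set $\bigcup_{n\ge0}f^{-n}(x)$ is dense in $J$.
\end{lem}

\begin{proof}
Let $U\subset X$ be an open set meeting $J$. There are $\om\in\Sg$, $k\ge1$ and
an open disc $B$ meeting $J_\om$ such that $[\om|_k]\times B\subset U$. For
$n\ge k$ we have $f^n(U)\supset\Sg\times f_{\om|_n}(B)$. By Montel's theorem,
$\bigcup_{n\ge k}f_{\om|_n}(B)$ omits at most two points.

Write $x=(\tau,z)$ and choose $j$ with $\deg f_j\ge2$. By \eqref{D}, the set
$f_j^{-l}(z)$ has at least $2^l/D$ distinct points. For large $l$, one of them is
not omitted. So some iterated preimage of $x$ lies in some $f^n(U)$, and hence
$x$ has an iterated preimage in $U$.
\end{proof}

\begin{lem}\label{diam}
For each $\ka>1$ there is $C_1$ such that, if $(\om,z)\in J$, $k\ge1$, and
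$\Gamma\subset\oc$ is a path through $z$, then
\[
\diam\Gamma\le C_1\bigl(\diam f_{\om|_k}(\Gamma)\bigr)^{1/(D\ka^k)}.
\]
\end{lem}

\begin{proof}
Choose an integer $q$ with $\ka^q\ge D$. We first find $C_0\ge1$ such that
\begin{equation}\label{block}
\diam\Gamma\le C_0\bigl(\diam f_{\om|_k}(\Gamma)\bigr)^{1/D}
\qquad\text{when }k\le q.
\end{equation}
Only finitely many maps $f_{\om|_k}$ are involved. Near $z$, such a map has the
form $\zeta\mapsto\zeta^m$ in holomorphic coordinates, with $m\le D$. Suppose
that a connected set contains $\zeta_0$ and that its image under
$\zeta\mapsto\zeta^m$ has diameter $\delta$. Then it is covered by the $m$ closed
discs of radius $\delta^{1/m}$ about the roots of $\zeta^m=\zeta_0^m$, so its
diameter is at most $2m\delta^{1/m}$. By compactness of $J$, this proves
\eqref{block} for paths of diameter at most some fixed $r>0$. A larger path has
diameter at most $1$ and contains a subpath through $z$ of diameter $r$. So
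\eqref{block} holds for all paths once $C_0$ is divided by $r$.

For general $k$, cut $\om|_k$ into $j=\lceil k/q\rceil$ blocks of length at most
$q$. Applying \eqref{block} along the orbit of $(\om,z)$ gives
\[
\diam\Gamma\le C_0^{\,1+1/D+1/D^2+\cdots}
\bigl(\diam f_{\om|_k}(\Gamma)\bigr)^{1/D^j}.
\]
Since $D^j\le D\ka^k$ and all diameters are at most $1$, we can take
$C_1=C_0^2$.
\end{proof}

\section{Pairings of Preimages}\label{s3}

A \emph{pairing} of $x,x'\in J$ is a sequence $T_0,T_1,\dots$ of finite lists of
pairs of points, built as follows. The list $T_0$ consists of $(x,x')$. To obtain
$T_{k+1}$, replace each pair $(y,y')$ in $T_k$ by $N$ pairs $(y_i,y_i')$, where
$(y_i)$ and $(y_i')$ are enumerations of $f^{-1}(y)$ and $f^{-1}(y')$. All these
points lie in $J$, and the first entries of $T_k$ enumerate $f^{-k}(x)$.

\begin{lem}\label{pair}
For each $\ka\in(1,2]$ there is $C_2\ge1$ such that any two points $x,x'\in J$
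have a pairing with the following properties for all $k\ge1$.
\begin{itemize}
\item[(a)] Every pair $(y,y')$ in $T_k$ satisfies
$d(y,y')\le C_2\,d(x,x')^{1/(D\ka^k)}$.
\item[(b)] All but at most $C_2\ka^{4k}s^k$ pairs $(y,y')$ in $T_k$ satisfy
$d(y,y')\le C_2\ka^{-k}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $x=(\tau,z)$ and $x'=(\tau',z')$. The pairs in $T_k$ will have the form
$((\om\tau,w),(\om\tau',w'))$ with $|\om|=k$. As
$d(\om\tau,\om\tau')=2^{-k}d(\tau,\tau')$, only $d(w,w')$ has to be estimated.
If $z=z'$, we take $w=w'$. So let $z\ne z'$.

\emph{A family of arcs.} Choose $r\in(0,1]$ and a rotation $R$ of the sphere
with $R(-r)=z$ and $R(r)=z'$. Then $r\le2r/(1+r^2)=d(z,z')$. The map
\[
\Phi(\zeta)=R\Bigl(r\,\frac{e^\zeta-1}{e^\zeta+1}\Bigr)
\]
sends the strip $|\operatorname{Im}\zeta|<\pi/2$ conformally onto
$R(\{|w|<r\})$. For $|\theta|<\pi/2$, the arc
$\gamma_\theta(t)=\Phi(t+i\theta)$, $t\in[-\infty,\infty]$, joins $z$ to $z'$.
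Since $|e^\zeta+1|\ge\max\{1,|e^\zeta|\}$ in the strip, we have
\begin{equation}\label{ends}
\diam\gamma_\theta\le2d(z,z'),\qquad d(\gamma_\theta(t),z)\le2e^{t},\qquad
d(\gamma_\theta(t),z')\le2e^{-t}.
\end{equation}

\emph{Choice of the arc.} For all but countably many $\theta$, the set
$\gamma_\theta(\R)$ contains no critical value of any element of $G$. For such
$\theta$, put
\[
I_k(\theta)=\sum_{|\om|=k}\ \sum_\beta\int_\R|\beta'(t)|^2\,dt,
\]
where $\beta$ runs over the $\deg f_\om$ lifts of $\gamma_\theta|_\R$ by $f_\om$.
Here $|\beta'(t)|^2$ is the Jacobian at $t+i\theta$ of a local branch of the
conformal map $f_\om^{-1}\circ\Phi$. As $\Phi$ is injective,
\[
\int_{-\pi/2}^{\pi/2}I_k(\theta)\,d\theta
=\sum_{|\om|=k}A\bigl(f_\om^{-1}(\text{image of }\Phi)\bigr)\le\pi s^k.
\]
So the mean value of $\sum_kk^{-2}s^{-k}I_k(\theta)$ is at most $\pi^2/6<2$.
We can therefore fix an arc $\gamma=\gamma_\theta$, avoiding the critical values
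as above, such that
\begin{equation}\label{energy}
I_k(\theta)\le2k^2s^k\qquad\text{for all }k\ge1.
\end{equation}

\emph{The pairing.} Preimages vary continuously, so each lift $\beta$ extends
continuously to $[-\infty,\infty]$. Let $T_k$ consist of the pairs
\[
\bigl((\om\tau,\beta(-\infty)),\,(\om\tau',\beta(\infty))\bigr),
\]
where $|\om|=k$ and $\beta$ is a lift of $\gamma$ by $f_\om$. The lifts of
$\gamma$ by $f_{j\om}=f_\om\circ f_j$ are the lifts by $f_j$ of these $\beta$.
The initial and terminal points of the lifts of $\beta$ by $f_j$ enumerate
$f_j^{-1}(\beta(-\infty))$ and $f_j^{-1}(\beta(\infty))$. Thus $(T_k)$ is a
pairing. Property (a) follows from \eqref{ends} and Lemma~\ref{diam}, applied to
$\beta$.

For (b), put $t_k=kD\ka^k$. By \eqref{ends}, the two parts of $\gamma$ where
$|t|\ge t_k$ have diameter at most $4e^{-t_k}$. Both points of each pair lie in
$J$, so by Lemma~\ref{diam} the corresponding parts of every lift $\beta$ have
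diameter at most $4C_1e^{-k}\le4C_1\ka^{-k}$. If the middle part
$\beta|_{[-t_k,t_k]}$ is longer than $\ka^{-k}$, then
$\int|\beta'|^2\ge\ka^{-2k}/(2t_k)$ by the Cauchy--Schwarz inequality. By
\eqref{energy}, this happens for at most
\[
2t_k\ka^{2k}\cdot2k^2s^k=4Dk^3\ka^{3k}s^k\le C_2\ka^{4k}s^k
\]
lifts, if $C_2$ is large enough. The endpoints of each remaining lift are within
$(8C_1+1)\ka^{-k}$ of each other.
\end{proof}

\section{Perron-Frobenius Operators and Conformal Measures}\label{s4}

Clearly $\log\lambda(\psi)\ge\PP^p(\psi)>\sup\psi+\log s$. Adding a constant to
$\psi$ affects neither the hypothesis nor the conclusions of Theorem~\ref{main}.
So we assume for the rest of the paper that
\begin{equation}\label{norm}
\lambda(\psi)=1,\qquad\eta:=se^{\sup\psi}<1,
\end{equation}
and we write $\LL=\LL_\psi$. Choose $\alpha\in(0,1]$ and $C_3$ such that
$|1-e^{\psi(y')-\psi(y)}|\le C_3\,d(y,y')^\alpha$ on $J$. Fix $\ka\in(1,2]$ with
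$\ka^4\eta<1$. For each $x,x'\in J$ fix a pairing as in Lemma~\ref{pair}, and put
\[
\Delta(x,x')=\sum_{k=1}^\infty\ \sum_{(y,y')\in T_k}
e^{S_k\psi(y)}d(y,y')^\alpha.
\]

\begin{lem}\label{osc}
We have $\Delta(x,x')\to0$ uniformly as $d(x,x')\to0$. Moreover, for
$g\in C(J)$ and $n\ge1$,
\begin{equation}\label{tele}
\begin{split}
|\LL^ng(x)-\LL^ng(x')|\le{}&\sum_{(y,y')\in T_n}e^{S_n\psi(y)}|g(y)-g(y')|\\
&+C_3\sum_{k=1}^n\ \sum_{(y,y')\in T_k}
e^{S_k\psi(y)}d(y,y')^\alpha\,|\LL^{n-k}g(y')|.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{pair}(b), the $k$-th term of $\Delta$ is at most
\[
C_2\ka^{-\alpha k}\|\LL^k\one\|+C_2(\ka^4\eta)^k.
\]
These bounds do not depend on $x,x'$, and they are summable because
$\|\LL^k\one\|^{1/k}\to1$. By Lemma~\ref{pair}(a), each single term tends to $0$
uniformly as $d(x,x')\to0$. This proves the first statement.

For $0\le k\le n$ put
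$E_k=\sum_{T_k}e^{S_k\psi(y)}\bigl(\LL^{n-k}g(y)-\LL^{n-k}g(y')\bigr)$.
Expanding one factor $\LL$ in $E_{k-1}$ and using the definition of a pairing, we
obtain
\[
E_{k-1}-E_k=\sum_{(y,y')\in T_k}e^{S_k\psi(y)}
\bigl(1-e^{\psi(y')-\psi(y)}\bigr)\LL^{n-k}g(y').
\]
Since $E_0=\LL^ng(x)-\LL^ng(x')$, summing over $k$ gives \eqref{tele}.
\end{proof}

If $u\ge0$, $\LL u=u$ and $u(x)=0$, then $u$ vanishes at all iterated preimages
of $x$. Hence, by Lemma~\ref{dense},
\begin{equation}\label{max}
u\in C(J),\quad u\ge0,\quad\LL u=u\quad\Longrightarrow\quad
u\equiv0\ \text{ or }\ \min u>0.
\end{equation}

\begin{lem}\label{eig}
There is a strictly positive $h\in C(J)$ with $\LL h=h$. Consequently
\begin{equation}\label{bdd}
\frac{\min h}{\max h}\le\LL^n\one\le\frac{\max h}{\min h}\qquad(n\ge0).
\end{equation}
\end{lem}

\begin{proof}
For $0<t<1$, the series $u_t=\sum_{n\ge0}t^n\LL^n\one$ converges in $C(J)$, and
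\[
t\LL u_t=u_t-1\le(1-1/\|u_t\|)\,u_t.
\]
Since $u_t\ge1$, iterating this gives $t=t\lambda(\psi)\le1-1/\|u_t\|$. So
$\|u_t\|\to\infty$ as $t\to1$.

Take $g=\one$ in \eqref{tele}, so that the first sum vanishes. Multiplying by
$t^n$ and summing over $n$, we get
\[
|u_t(x)-u_t(x')|\le C_3\sum_{k\ge1}t^k\sum_{(y,y')\in T_k}
e^{S_k\psi(y)}d(y,y')^\alpha u_t(y')\le C_3\|u_t\|\,\Delta(x,x').
\]
Thus the functions $u_t/\|u_t\|$ are equicontinuous. Let $h$ be a uniform limit
of them along a sequence $t\to1$. Then $h\ge0$ and $\|h\|=1$. Dividing
$t\LL u_t=u_t-1$ by $\|u_t\|$ shows that $\LL h=h$, and $h>0$ by \eqref{max}.
Finally, apply $\LL^n$ to $h/\max h\le\one\le h/\min h$.
\end{proof}

Put $p=e^\psi h/(h\circ f)$ and
\[
\QQ g(x)=\frac{\LL(gh)(x)}{h(x)}=\sum_{y\in f^{-1}(x)}p(y)g(y).
\]
This is a positive operator, and
\begin{equation}\label{mod}
\QQ\one=\one,\qquad\QQ\bigl((u\circ f)\,g\bigr)=u\,\QQ g.
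\end{equation}

\begin{lem}\label{stat}
There is exactly one Borel probability measure $\mu_\psi$ on $J$ with
$\QQ^*\mu_\psi=\mu_\psi$.
\end{lem}

\begin{proof}
The dual operator $\QQ^*$ is a continuous affine self-map of the compact convex
set of probability measures. So it has a fixed point.

Let $g\in C(J)$ be such that $gh$ is $\alpha$-H\"older. These $g$ are dense in
$C(J)$. By \eqref{tele} and \eqref{bdd},
$|\LL^n(gh)(x)-\LL^n(gh)(x')|\le C\Delta(x,x')$ with $C$ independent of
$n\ge1$. So the sequence $(\QQ^ng)$ is bounded and equicontinuous, and the
averages $\frac1n\sum_{k<n}\QQ^kg$ have a uniform limit point $u$. It satisfies
$\QQ u=u$. Applying \eqref{max} to $(\max u-u)h$, we see that $u$ is constant.
Every fixed probability measure $\mu$ of $\QQ^*$ has $\int g\,d\mu=u$, and so
$\mu$ is unique.
\end{proof}

Fix a finite Borel partition $\xi$ of $J$ such that $f$ is injective on each of
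its elements. To obtain one, draw a simple arc through the critical values of the
generators. This divides $\oc$ into a disc, finitely many open arcs and finitely
many points, and over each piece every $f_j$ is a trivial covering. Take the sets
$J\cap([j]\times B)$, where $B$ is a sheet of $f_j$.

\begin{thm}\label{conf}
There is exactly one Borel probability measure $m_\psi$ on $J$ such that
\begin{equation}\label{cf}
m_\psi(f(B))=\int_Be^{-\psi}\,dm_\psi
\end{equation}
for all Borel sets $B\subset J$ on which $f$ is injective. It is proportional to
$h^{-1}\mu_\psi$, and it gives measure zero to $\Crit(f)\cap J$.
\end{thm}

\begin{proof}
Define $\LL_0$ like $\LL$, but with preimages counted without multiplicity. Both
operators act on bounded Borel functions. If $f$ is injective on $B$, then
$\LL_0(e^{-\psi}\one_B)=\one_{f(B)}$. Working on each element of $\xi$, we see
that a probability measure $m$ satisfies \eqref{cf} if and only if
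$\LL_0^*m=m$.

Suppose that $\LL_0^*m=m$ or $\LL^*m=m$. Let $a\in\oc$ and
$V=J\cap(\Sg\times\{a\})$. A point has at most $s^n$ distinct $f^n$-preimages in
$V$, so \eqref{D} gives
\[
\LL_0^n\one_V\le\LL^n\one_V\le Ds^ne^{n\sup\psi}=D\eta^n.
\]
Integrating and letting $n\to\infty$, we get $m(V)=0$. The set $\Crit(f)\cap J$
and its image are covered by finitely many such $V$, and $\LL g=\LL_0g$ outside
this image. Therefore $\LL_0^*m=m$ and $\LL^*m=m$ are equivalent, and they imply
that $m(\Crit(f)\cap J)=0$.

Finally, $\LL^*m=m$ means that $\QQ^*(hm)=hm$. By Lemma~\ref{stat}, this holds
exactly when $hm$ is a multiple of $\mu_\psi$.
\end{proof}

\section{Equilibrium States}\label{s5}

We begin with the standard lower bound for the entropy of $\mu_\psi$.

\begin{lem}\label{low}
The measure $\mu_\psi$ is $f$-invariant, and
$\hh_{\mu_\psi}(f)+\int\psi\,d\mu_\psi\ge0$.
\end{lem}

\begin{proof}
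Write $\mu=\mu_\psi$. By \eqref{mod},
$\int(u\circ f)\,g\,d\mu=\int u\,\QQ g\,d\mu$ for bounded Borel functions $u,g$.
Taking $g=\one$ shows that $\mu$ is invariant. The same identity then shows that
$(\QQ g)\circ f$ is the conditional expectation of $g$ given $f^{-1}\mathcal B$,
where $\mathcal B$ is the Borel $\sigma$-algebra of $J$.

If $y\in B\in\xi$ is not critical, then $\QQ\one_B(f(y))=p(y)$. By
Theorem~\ref{conf}, $\mu$-almost every point is not critical. Hence
\[
\hh_\mu(f)\ge\hh_\mu(f,\xi)
=\mathrm H_\mu\Bigl(\xi\,\Big|\bigvee_{k\ge1}f^{-k}\xi\Bigr)
\ge\mathrm H_\mu(\xi\mid f^{-1}\mathcal B)
=-\int\log p\,d\mu=-\int\psi\,d\mu.\qedhere
\]
\end{proof}

The upper bound uses Lelong's inequality \cite{L} (see also \cite[\S15]{C}):
\emph{a closed complex analytic curve in a Euclidean ball of radius $\e$ in
$\mathbb C^n$, passing through the center, has area at least $\pi\e^2$.}

\begin{lem}\label{up}
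For every $\phi\in C(J)$ we have
$\PP(\phi)\le\log\max\{\lambda(\phi),se^{\sup\phi}\}$.
\end{lem}

\begin{proof}
Fix $\Lambda>\max\{\lambda(\phi),se^{\sup\phi}\}$, and choose $q\ge1$ with
$\|\LL_\phi^q\one\|<\Lambda^q$.

\emph{A weight on $X$.} The continuous functions
\[
W_j(x)=\frac1j+\max_{y\in J}e^{\phi(y)-j\,d(x,y)}\qquad(x\in X)
\]
decrease to $e^\phi$ on $J$ and to $0$ outside $J$. Let
$\KK_jg(x)=\sum_{y\in f^{-1}(x)}W_j(y)g(y)$ for $x\in X$. Since $J$ is completely
invariant, the continuous functions $\KK_j^q\one$ decrease to $\LL_\phi^q\one$ on
$J$ and to $0$ outside $J$. By compactness, $\KK_j^q\one<\Lambda^q$ on $X$ for
large $j$. So for a large $j$, the function $W=W_j$ and the operator $\KK=\KK_j$
satisfy
\begin{equation}\label{W}
W>e^\phi\text{ on }J,\qquad W\le\Lambda/s,\qquad
\KK^k\one\le C\Lambda^k\quad(k\ge0)
\end{equation}
with some constant $C$. Let $\e\in(0,1)$ be any number so small that
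$W(y)\ge e^{\phi(x)}$ whenever $x\in J$, $y\in X$ and $d(x,y)<\e$.

\emph{Bowen balls are large.} Let $\ell$ be the product of the uniform Bernoulli
measure on $\Sg$ and the area $A$. Put
\[
\rho_n=\sum_{k=0}^{n-1}|(f^k)'|^2,\qquad
B_n(x)=\{y\in X:d(f^kx,f^ky)<\e\text{ for }0\le k<n\}.
\]
We claim that there is $c>0$, independent of $n$ and $x$, with
\begin{equation}\label{ball}
\int_{B_n(x)}\rho_n\,d\ell\ge cs^{-n}.
\end{equation}
Let $x=(\om,z)$. For $0\le k<n$, let $u_k$ be $f_{\om|_k}$ followed by a rotation
which takes $f_{\om|_k}(z)$ to $0$. Put
$U=\{w\in\oc:\sum_k|u_k(w)|^2<\e^2\}$. Since $u_0$ is a rotation,
$(u_0,\dots,u_{n-1})$ embeds $U$ as a closed analytic curve through the origin in
the ball of radius $\e$ in $\mathbb C^n$. The area of this curve is the sum of
the areas of its coordinate projections, counted with multiplicity. On the unit
disc, Euclidean area is at most $4A$. So Lelong's inequality gives
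\[
\pi\e^2\le4\int_U\sum_{k<n}|f_{\om|_k}'|^2\,dA.
\]
If $2^{-l}<\e$, then $[\om|_{n+l}]\times U\subset B_n(x)$. This proves
\eqref{ball} with $c=s^{-l}\pi\e^2/4$.

\emph{The total area.} Put $W^{(k)}=\prod_{i<k}W\circ f^i$. Changing variables by
$f_\om$ over each cylinder $[\om]$ of length $k$, we get
\[
\int_XW^{(k)}|(f^k)'|^2\,d\ell=s^{-k}\int_X\KK^k\one\,d\ell
\le\pi C(\Lambda/s)^k.
\]
Also $W^{(n)}\le(\Lambda/s)^{n-k}W^{(k)}$ for $k<n$, by \eqref{W}. Let
$E\subset J$ be $(n,2\e)$-separated. The balls $B_n(x)$, $x\in E$, are disjoint,
and $W^{(n)}\ge e^{S_n\phi(x)}$ on $B_n(x)$. Therefore
\[
cs^{-n}\sum_{x\in E}e^{S_n\phi(x)}\le\int_XW^{(n)}\rho_n\,d\ell
\le\pi Cn(\Lambda/s)^n.
\]
As this holds for all $n$ and all small $\e$, we get $\PP(\phi)\le\log\Lambda$.
\end{proof}

\begin{thm}\label{uniq}
We have $\PP(\psi)=0$, and $\mu_\psi$ is the only equilibrium state for $\psi$.
\end{thm}

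\begin{proof}
By Lemma~\ref{low}, the Variational Principle, Lemma~\ref{up} and \eqref{norm},
\[
0\le\hh_{\mu_\psi}(f)+\int\psi\,d\mu_\psi\le\PP(\psi)\le0.
\]
So $\PP(\psi)=0$ and $\mu_\psi$ is an equilibrium state.

Let $\nu$ be any equilibrium state, let $g\in C(J)$, and put
$v=g-(\QQ g)\circ f$. By \eqref{mod}, $\QQ v=0$. There is $C>0$ with
$e^{tv}\le1+tv+Ct^2$ for $|t|\le1$. Hence
\[
\LL_{\psi+tv}h=h\,\QQ(e^{tv})\le(1+Ct^2)h,
\]
and so $\lambda(\psi+tv)\le1+Ct^2$. For small $|t|$ we also have
$se^{\sup(\psi+tv)}<1$. Then Lemma~\ref{up} gives
\[
t\int v\,d\nu=\hh_\nu(f)+\int(\psi+tv)\,d\nu\le\PP(\psi+tv)\le Ct^2.
\]
Since $t$ can have either sign, $\int v\,d\nu=0$. As $\nu$ is invariant, this
says that $\int g\,d\nu=\int\QQ g\,d\nu$. Thus $\QQ^*\nu=\nu$, and
$\nu=\mu_\psi$ by Lemma~\ref{stat}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Normalize $\psi$ as in \eqref{norm}. Theorem~\ref{uniq} gives the unique
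equilibrium state and shows that $\PP(\psi)=0$. So \eqref{cf} is the condition of
$\exp(\PP(\psi)-\psi)$-conformality, and Theorem~\ref{conf} completes (1). By
\eqref{bdd}, $\frac1n\log\LL^n\one\to0=\PP(\psi)$ uniformly on $J$. In particular
$\PP^p(\psi)=\PP(\psi)$, which proves (2).
\end{proof}

\end{document}
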